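# The Fan–Jarvis–Ruan virtual cycle as a relative Euler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, finite-dimensional proof of the theorem of Fan, Jarvis and Ruan that the moduli stacks of $W$-curves carry virtual cycles satisfying the ten axioms of quantum singularity theory. The proof covers every nondegenerate $W$, every genus and all sectors, broad or narrow, with the original rational state spaces. The cycle is defined by one cup product and the Thom isomorphism.

## 1. Introduction

Fan, Jarvis and Ruan attach to a quasi-homogeneous singularity $W$ a system of virtual cycles with coefficients in spaces of Lefschetz thimbles. Their main theorem [FJR1, Theorem 1.2.5] establishes ten axioms for these cycles, and the theory in [FJR2] is built on it. Their proof perturbs Witten's nonlinear PDE, proves compactness and gluing theorems, constructs Kuranishi structures, and removes the perturbation by a wall-crossing formula.

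**Previous results.** For $W=x^r$, Witten [Wi] proposed a topological Euler class, and Mochizuki [Mo] carried out his proposal. Algebraic versions are due to Polishchuk–Vaintrob [PV1] and Chiodo [Ch]. Chang–Li–Li [CLL] treated the narrow sectors of a general $W$ by cosection localization. Broad sectors have needed heavier tools.

- Polishchuk–Vaintrob [PV2] use categories of matrix factorizations, with Hochschild homology as the state space. The dimension axiom required a further paper [Po].
- Kiem–Li [KL] extend cosection localization to intersection homology, using blow-ups and the decomposition theorem; see also [CKL]. This is the simplest earlier treatment of all sectors that I know.
- The constructions [CFGKS, FK] extend the matrix factorization method to gauged linear sigma models. A general approach through Lagrangian classes is developed in $K$-theory in [CO], which also reports an announced version for vanishing cycles by Khan–Kinjo–Park–Safronov.

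**What is new.** We show that Witten's Euler class already works in the broad sectors. We use a two-term complex $d:A\to B$ computing the cohomology of the $W$-structure, and a nonlinear map $\alpha:A\to B^*$ with
$$\alpha(a)(da)=-f(a),$$
where $f$ is the sum of the values of $W$ at the markings. At a zero of $d+\bar\alpha$ we have $f=|\alpha|^2$, and it follows that every nontrivial zero lies in $\{\operatorname{Re}f>0\}$. This is exactly the set relative to which the state space is defined. So the Euler class of $d+\bar\alpha$ can be paired directly with the insertions.

Algebraic pairs $(d,\alpha)$ of this kind are the Koszul factorizations of [PV2], and the section $d+\bar\alpha$ and its vanishing lemma go back to [Wi]. The same passage to a real section occurs in [BJ]. Relative topological invariants of matrix factorizations are studied in [Br, Sh]. To my knowledge, the following points are new:

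- the definition of the broad cycle by formula (7) below;
- the use of a merely continuous $\alpha$, given by a one-line residue formula and unique up to a convex choice;
- the resulting elementary proofs of all ten axioms.

**Scope.** We prove the theorem in the form in which it is applied: there exist cycles in the groups specified in [FJR1] that satisfy all its axioms. The cycles are constructed afresh. When all tails are narrow, Axiom 5 determines them, so they equal the analytic cycles. In broad sectors we do not compare them with the cycles defined by the PDE; the corresponding comparison is also left open in [KL].

No result of [FJR1] is used. We take as given the moduli stacks and the natural morphisms that occur in the statement. Otherwise we use only standard algebraic topology, Milnor's bouquet theorem, and the cohomology of line bundles on families of curves.

## 2. Setting

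### 2.1. Topological conventions

Coefficients are rational. Tensor products are permuted and evaluated with the Koszul sign rule. A base $S$ is a proper Deligne–Mumford stack over $\mathbb C$, with its classical topology. Vector bundles are topological complex vector bundles unless they are called algebraic.

Our cycles have the form $x\cap[S]$. The pullback of such a cycle along $h:S'\to S$ means $h^*x\cap[S']$. For smooth $S$ this is the usual pullback given by Poincaré duality.

Locally $S$ is a quotient by a finite group. Hence continuous objects subject to fibrewise affine conditions exist globally if they exist locally: average over the local groups and use a partition of unity. We call this *patching*.

For a vector bundle $E\to S$, let $\tau_E\in H^{2\operatorname{rk}E}(E,E\setminus0)$ be its Thom class. Let $\int_E:H^*(E,E\setminus 0)\to H^{*-2\operatorname{rk}E}(S)$ be the inverse of the Thom isomorphism.

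**Lemma 1.** *Let $\ell:A\to Q$ be a surjection of vector bundles with kernel $A_0$. Let $O\subset A$ be open with $O\cap A_0=A_0\setminus 0$, and let $x\in H^*(A,O)$. Then*
$$\int_A x\cup\ell^*\tau_Q=\int_{A_0}x|_{A_0}.$$

*Proof.* Split $A=A_0\oplus Q$, and write $x|_{A_0}=y\cup\tau_{A_0}$ with $y\in H^*(S)$. Denote disc and sphere bundles by $\mathbb D$ and $\mathbb S$. By compactness, $O$ contains $\mathbb S(A_0)\times_S\mathbb D(Q)$ if $\mathbb D(Q)$ is small. On the pair $(\mathbb D(A_0),\mathbb S(A_0))\times_S\mathbb D(Q)$, the class $x$ is pulled back from $x|_{A_0}$. Thus $x\cup\ell^*\tau_Q=y\cup\tau_{A_0}\cup\tau_Q=y\cup\tau_A$. ∎

### 2.2. Thimbles

For any space $V$ with a complex function $f$, put $V^\pm=\{\pm\operatorname{Re}f>0\}$.

Let $V=\mathbb C^n$, with $n\ge0$, and let $f$ be quasi-homogeneous with positive weights and with $0$ as its only critical point. For $\lambda\geq0$, write $\lambda\cdot x$ for the weighted scaling with $f(\lambda\cdot x)=\lambda f(x)$. The set $V^+$ is homotopy equivalent to the Milnor fibre $f^{-1}(1)$, and to the set $\{\operatorname{Re}f>M\}$ used in [FJR1]. For $n>0$ the Milnor fibre is a bouquet of $(n-1)$-spheres up to homotopy [Mi]. Hence $H_*(V,V^+)$ is concentrated in degree $n$, as it also is for $n=0$.

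The following is the Sebastiani–Thom isomorphism [ST].

**Lemma 2.** *If $(V,f)=(V_1\oplus V_2,f_1+f_2)$, then $H_*(V,V^+)=H_*(V_1,V_1^+)\otimes H_*(V_2,V_2^+)$.*

*Proof.* By the Künneth formula, it suffices to show that the inclusion $V^+\subset(V_1^+\times V_2)\cup(V_1\times V_2^+)$ is a homotopy equivalence. The homotopy
$$x_i\longmapsto\bigl(1-r+r\max(\operatorname{Re}f_i(x_i),0)\bigr)\cdot x_i,\qquad 0\le r\le1,$$
preserves both sets. At $r=1$ it maps the larger into the smaller. ∎

The set $Z=V\setminus V^+$ is a cone, and $Z\setminus0$ is a manifold with boundary whose interior is $V^-$. Alexander duality therefore gives
$$H_n(V,V^+)\cong H^n_c(Z)\cong H^n(Z,Z\setminus0)\cong H^n(V,V^-).\tag{1}$$
This is the perfect intersection pairing $a\cdot b$ between $a\in H_n(V,V^+)$ and $b\in H_n(V,V^-)$. Concretely, $a$ and $b$ are represented by cones on cycles in $V^+$ and $V^-$, and $a\cdot b$ is their intersection number at $0$. Products of cones represent the tensor products in Lemma 2. The usual orientation rules are
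$$\begin{gathered}a\cdot b=(-1)^n\,b\cdot a,\qquad (a\times a')\cdot(b\times b')=(-1)^{nn'}(a\cdot b)(a'\cdot b'),\\ \bigl((x-y)^*\tau_V\bigr)(a\times b)=(-1)^n\,a\cdot b.\end{gathered}\tag{2}$$
Here $a',b'$ have degree $n'$, and $x-y:V\times V\to V$ is the difference map.

Now fix a quasi-homogeneous polynomial $W$ on $\mathbb C^N$, with rational weights $0<q_j\le\frac12$, whose only critical point is $0$. Put
$$J=\operatorname{diag}(e^{2\pi iq_j}),\qquad I=\operatorname{diag}(e^{\pi iq_j}),\qquad \hat c=\sum_j(1-2q_j).$$
Then $W\circ I=-W$ and $I^2=J$. Our $J$ is that of [FJR2]; it is written $J^{-1}$ in [FJR1]. Fix a finite group $G\ni J$ of diagonal symmetries of $W$.

For $\gamma=\operatorname{diag}(e^{2\pi i\Theta_j^\gamma})\in G$ with $0\le\Theta^\gamma_j<1$, put $\iota_\gamma=\sum_j(\Theta_j^\gamma-q_j)$. Let $V_\gamma$ be the fixed space of $\gamma$, of dimension $N_\gamma$. Call $\gamma$ *narrow* if $N_\gamma=0$, and *broad* otherwise. At points of $V_\gamma$ the covector $dW$ is $\gamma$-invariant, so $0$ is the only critical point of $W|_{V_\gamma}$. Set
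$$H_\gamma=H_{N_\gamma}(V_\gamma,V_\gamma^+)=H_{\gamma^{-1}},\qquad \langle a,b\rangle=a\cdot I_*b .$$
This pairing is perfect and $G$-invariant, so it is perfect on $H_\gamma^G$.

### 2.3. $W$-curves

We recall the definitions from [FJR2, §2], in the form given in [CLL, §2]. A *$W$-curve* is a balanced twisted nodal curve $\mathcal C$, with stable coarse pointed curve, carrying line bundles $L_1,\dots,L_N$ and isomorphisms
$$m(L_1,\dots,L_N)\cong\omega_{\log}^{\operatorname{wt}m}.$$
Here $m$ runs over the $G$-invariant Laurent monomials, and the isomorphisms are multiplicative in $m$. Stabilizers must act faithfully on $L=\bigoplus L_j$. In particular, $W$ defines a map $L\to\omega_{\log}$. We write $\Sigma$ for the divisor of markings and $|L|$ for the direct image of $L$ on the coarse curve.

The stabilizer at the $i$th marking acts through a *decoration* $\gamma_i\in G$. On a smooth connected curve of genus $g$ with $k$ markings,
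$$\deg|L_j|=q_j(2g-2+k)-\sum_i\Theta_j^{\gamma_i}.\tag{3}$$
On every $W$-curve, Riemann–Roch gives $\chi(L)=-D$, where
$$D=\hat c\,(g-1)+\sum_i\iota_{\gamma_i}.$$
For disconnected curves, $g-1$ is summed over the components.

For a stable decorated graph $\Gamma$, let $\overline{\mathcal W}(\Gamma)$ be the stack of $W$-curves of type $\Gamma$ and their degenerations. It is a proper Deligne–Mumford stack of pure dimension $3g-3+k-\#E(\Gamma)$, quasi-finite over the stack $\overline M(\Gamma)$ of stable curves. For one vertex and no edges it is the smooth stack $\overline{\mathcal W}_{g,k}(\gamma_1,\dots,\gamma_k)$. Put
$$\mathcal H_\Gamma=\bigotimes_{i=1}^kH_{\gamma_i}^G .$$

A *frame*, or rigidification, at a marking is a basis $e_j$ of each fibre of $L_j$ with $m(e)=(dz/z)^{\operatorname{wt}m}$ for all $m$. Here $z$ is a local coordinate on the coarse curve. A finite diagonal group is the common kernel of its invariant Laurent monomials, so the frames form a $G$-torsor.

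In a family over $S$, the invariant part of $L$ at the $i$th marking is therefore a flat bundle $\mathcal V_i$, with fibre $V_{\gamma_i}$ and structure group $G$. Put
$$\mathcal V=\bigoplus_i\mathcal V_i,\qquad f(x_1,\dots,x_k)=\sum_iW(x_i).$$

## 3. The theorem

**Theorem.** *There are classes $[\overline{\mathcal W}(\Gamma)]^{\rm vir}\in H_*(\overline{\mathcal W}(\Gamma))\otimes\mathcal H_\Gamma$ with the following properties.*

1. **Dimension.** The class is zero if $D\notin\mathbb Z$. Otherwise its degree in $H_*(\overline{\mathcal W}(\Gamma))$ is $6g-6+2k-2\#E(\Gamma)-2D-\sum_iN_{\gamma_i}$.

2. **Symmetry.** For a permutation $\sigma$ of the tails, $\sigma_*[\overline{\mathcal W}(\Gamma)]^{\rm vir}=[\overline{\mathcal W}(\sigma\Gamma)]^{\rm vir}$.

3. **Degeneration.** For connected $\Gamma$, the class is the pullback of $[\overline{\mathcal W}_{g,k}(\gamma_1,\dots,\gamma_k)]^{\rm vir}$.

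4. **Disconnected graphs.** The class of a disjoint union of graphs is the product of their classes.

5. **Euler class.** Suppose all tails are narrow. Let $d:E^0\to E^1$ be any complex of algebraic vector bundles representing $R\pi_*L$ for the universal curve $\pi$. Let $\alpha:E^0\to(E^1)^*$ be any continuous fibre-preserving extension of the maps $dW:H^0(L)\to H^1(L)^*$ that satisfies $\alpha(a)(da)=0$. (The natural extension of [PV1], used in [FJR1], is of this kind.) For any Hermitian metric on $E^1$, the Witten map $\mathcal D=d+\bar\alpha$ vanishes only on the zero section, and
$$[\overline{\mathcal W}(\Gamma)]^{\rm vir}=(-1)^De(\mathcal D)\cap[\overline{\mathcal W}(\Gamma)],\qquad e(\mathcal D)=\int_{E^0}\mathcal D^*\tau_{E^1}.$$
   - (a) If $H^0(L)=0$ on all fibres, the class is $(-1)^Dc_D(R^1\pi_*L)\cap[\overline{\mathcal W}(\Gamma)]$.
   - (b) If $\dim\overline{\mathcal W}(\Gamma)=0$ and $\pi_*L$, $R^1\pi_*L$ have equal rank, the class is $\deg(\mathcal D)[\overline{\mathcal W}(\Gamma)]$.

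6. **Composition.** Let $\Gamma_{\rm cut}$ be obtained by cutting an edge into two tails, decorated by $\gamma$ and $\gamma^{-1}$ and placed last. Let $F=\overline M(\Gamma_{\rm cut})\times_{\overline M(\Gamma)}\overline{\mathcal W}(\Gamma)$ be the stack of curves in $\overline{\mathcal W}(\Gamma)$ with that node and its branches singled out. Let $q:F\to\overline{\mathcal W}(\Gamma_{\rm cut})$ normalize the node. Then
$$\bigl\langle[\overline{\mathcal W}(\Gamma_{\rm cut})]^{\rm vir}\bigr\rangle_\pm=\frac1{\deg q}\,q_*\,pr_2^*[\overline{\mathcal W}(\Gamma)]^{\rm vir},$$
where $\langle\ \rangle_\pm$ contracts the last two factors with the pairing.

7. **Forgetting tails.**
   - (a) Suppose forgetting a tail decorated by $J$ gives a stable graph $\Gamma'$, and let $\vartheta:\overline{\mathcal W}(\Gamma)\to\overline{\mathcal W}(\Gamma')$ be the forgetful map. Then $[\overline{\mathcal W}(\Gamma)]^{\rm vir}=\vartheta^*[\overline{\mathcal W}(\Gamma')]^{\rm vir}$.
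   - (b) The stack $\overline{\mathcal W}_{0,3}(\gamma,\gamma',J)$ is empty unless $\gamma'=\gamma^{-1}$. In that case it is $BG$, and its class is $[BG]$ times the Casimir element $\sum\eta^{\mu\nu}h_\mu\otimes h_\nu$. Here $(h_\mu)$ is a basis of $H^G_\gamma$, and $(\eta^{\mu\nu})$ is the inverse of the matrix $(\langle h_\mu,h_\nu\rangle)$.

8. **Sums.** Let $W=W_1+W_2$ in disjoint variables and $G=G_1\times G_2$. Let $\Delta:\overline{\mathcal W}(\Gamma)\to\overline{\mathcal W}_1(\Gamma_1)\times\overline{\mathcal W}_2(\Gamma_2)$ be the natural map. Under the isomorphism of Lemma 2,
$$[\overline{\mathcal W}(\Gamma)]^{\rm vir}=\Delta^*\bigl([\overline{\mathcal W}_1(\Gamma_1)]^{\rm vir}\otimes[\overline{\mathcal W}_2(\Gamma_2)]^{\rm vir}\bigr).$$

9. **Deformation invariance.** The class is constant along any smooth path of nondegenerate $G$-invariant polynomials of the given weights, with the state spaces identified by parallel transport.

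10. **$G_{\max}$-invariance.** The class is invariant under the group $G_{\max}$ of all diagonal symmetries of $W$, acting simultaneously on all factors.

## 4. The construction

Fix a family $\pi:\mathcal C\to S$ of $W$-curves, possibly disconnected.

### 4.1. Finite-dimensional models

Call a point of a fibre *ordinary* if it is neither a node nor a marking. For $t\in S$, let $\mathcal R_t$ be the space of meromorphic sections of $L_t$ with poles only at ordinary points. Let $\mathcal P_t$ be the space of finite collections of principal parts at ordinary points. Taking principal parts and evaluating at the markings give linear maps
$$\operatorname{pp}:\mathcal R_t\to\mathcal P_t,\qquad \operatorname{ev}:\mathcal R_t\to\mathcal V_t .$$
Put $\mathcal R^0_t=\ker(\operatorname{ev})$.

Locally on $S$, let $Y$ be a divisor that is a sum of holomorphic sections of $\pi$ through ordinary points. The sections may meet or be repeated. Call $Y$ *large* if $H^1(L_t(Y-\Sigma))=0$ for all $t$. By Serre vanishing, any $Y$ can locally be made large by adding multiples of sections meeting every component.

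For large $Y$, cohomology and base change show that
$$R_Y=\pi_*L(Y),\qquad P_Y=\pi_*(L(Y)/L)$$
are vector bundles, and that $(\operatorname{pp},\operatorname{ev}):R_Y\to P_Y\oplus\mathcal V$ is onto. Enlarging $Y$ gives inclusions of subbundles, whose fibres exhaust $\mathcal R_t$ and $\mathcal P_t$. In particular, the complex $\mathcal R_t^0\to\mathcal P_t$ computes $H^*(L_t(-\Sigma))$. A map into $\mathcal R$ or $\mathcal P$ is called *continuous* if, locally on $S$, it is a continuous map into some $R_Y$ or $P_Y$.

**Definition.** A *model* is a vector bundle $B$ on $S$ with a continuous linear map $\rho:B\to\mathcal P$ such that $B_t\to H^1(L_t(-\Sigma))$ is onto for all $t$. Equivalently,
$$\mathcal P_t=\rho(B_t)+\operatorname{pp}(\mathcal R_t^0).\tag{4}$$
For a model, put
$$A=\{(u,b)\in\mathcal R\oplus B:\ \operatorname{pp}u=\rho b\}.$$

Locally $A$ is the kernel of a surjection $R_Y\oplus B\to P_Y$. It is therefore a vector bundle, of rank $\operatorname{rk}B-D$. The map $\operatorname{ev}:A\to\mathcal V$ is onto: choose $u$ with the prescribed values, and use (4) to correct it by an element of $\mathcal R_t^0$.

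**Lemma 3.** *The complex $R\pi_*L(-\Sigma)$ is represented by a complex $d:K^0\to K^1$ of algebraic vector bundles. For every such complex there are a model with $B=K^1$ and an isomorphism $K^0\cong\ker(\operatorname{ev}|_A)$ that identifies $d$ with $(u,b)\mapsto b$, compatibly with the given identifications of fibre cohomology. The poles of $\rho$ can be confined to any Zariski open set $U$ of ordinary points that is dense in every fibre.*

*Proof.* The first assertion is standard. Let $\mathcal F=|L(-\Sigma)|$, an $S$-flat sheaf on the coarse curve, where $\omega_{\log}$ is relatively ample. For $r\gg0$ the map
$$\mathcal E=\pi^*\pi_*(\mathcal F\otimes\omega_{\log}^r)\otimes\omega_{\log}^{-r}\longrightarrow\mathcal F$$
is onto. Both $\mathcal E$ and the kernel $\mathcal E'$ are $S$-flat and have no sections on any fibre. So $R^1\pi_*\mathcal E'\to R^1\pi_*\mathcal E$ is a complex of the required kind.

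Now let $K$ be any such complex. On a small affine étale chart, choose a large algebraic $Y\subset U$. The complex $\pi_*L(Y-\Sigma)\to P_Y$ also represents $R\pi_*L(-\Sigma)$. The terms of $K$ are projective modules, so the isomorphism between the two representatives comes from a chain map out of $K$.

Thus locally there are continuous linear maps $\lambda:K^0\to\mathcal R^0$ and $\rho:K^1\to\mathcal P$, with poles in $U$, that satisfy $\operatorname{pp}\circ\lambda=\rho\circ d$ and induce the given identifications on fibre cohomology. These conditions are affine, so patching gives global maps. Then $\rho$ is a model. The map $(\lambda,d):K^0\to\ker(\operatorname{ev}|_A)$ is an isomorphism, because the cone of a quasi-isomorphism is exact. ∎

### 4.2. The Witten map

Write $\operatorname{Res}$ for the sum of the residues at ordinary points. For $u\in\mathcal R_t$, the differential $W(u)$ has residue $W(\operatorname{ev}_iu)$ at the $i$th marking, and opposite residues on the two branches of each node. The residue theorem gives
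$$\operatorname{Res}W(u)=-f(\operatorname{ev}u).\tag{5}$$
If $u$ has no poles, then $v\mapsto\operatorname{Res}dW_u(v)$ depends only on the principal parts of $v$. It is thus a linear functional on $\mathcal P_t$.

**Definition.** A *Witten covector* for a model is a continuous fibre-preserving map $\alpha:A\to B^*$, not necessarily linear, such that
$$\alpha(u,b)(b)=-f(\operatorname{ev}u),\qquad\qquad \alpha(u,0)(b')=\operatorname{Res}dW_u(\rho b').$$
The first condition is imposed on all of $A$, and the second on its elements of the form $(u,0)$.

**Lemma 4.** *Every model has a Witten covector. For any Witten covector, $\alpha(u,0)=0$ if and only if $u=0$.*

*Proof.* Both conditions are affine in $\alpha$, so by patching it suffices to construct $\alpha$ locally. Suppose $\rho(B)\subset P_Y$. Lift a local basis of $P_Y$ to sections of $L(Y)$ defined near $Y$, and write $\tilde b$ for the resulting lift of $\rho b$. Define
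$$\alpha(u,b)(b')=\int_0^1\operatorname{Res}_Y\,dW_{u-r\tilde b}\,(\tilde b')\,dr .$$
The residue is a contour integral around $Y$, so $\alpha$ is continuous. The second condition is immediate. For $b'=b$, the integral equals $\operatorname{Res}_Y\bigl(W(u)-W(u-\tilde b)\bigr)$. Since $u-\tilde b$ is holomorphic near $Y$, the first condition follows from (5).

Suppose $\alpha(u,0)=0$. Then the functional $\operatorname{Res}dW_u$ vanishes on $\rho(B_t)$. It also vanishes on $\operatorname{pp}(\mathcal R_t^0)$ by the residue theorem, because $dW_u(v)$ has no residue at the markings when $\operatorname{ev}v=0$. By (4), it vanishes on all of $\mathcal P_t$. Testing it on simple poles shows that $dW_u=0$ at every ordinary point. The only critical point of $W$ is $0$, so $u=0$. The converse holds because $dW_0=0$. ∎

Choose a Hermitian metric on $B$. Let $\bar\alpha\in B$ be the vector dual to $\alpha$, so that $\alpha(\bar\alpha)=|\alpha|^2$. Define
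$$s:A\to B,\qquad s(u,b)=b+\bar\alpha(u,b).$$
At a zero of $s$ we have $0=\alpha(s)=|\alpha|^2-f(\operatorname{ev}u)$. If moreover $\operatorname{Re}f(\operatorname{ev}u)\le0$, then $\alpha=0$. This gives $b=0$, and then $u=0$ by Lemma 4. Writing $A^+=\operatorname{ev}^{-1}(\mathcal V^+)$, we have proved
$$A^+\cup\{s\ne0\}=A\setminus0.\tag{6}$$

### 4.3. The class

Let $\theta\in H^*(\mathcal V,\mathcal V^+)$. Then $\operatorname{ev}^*\theta$ is a class relative to $A^+$, and $s^*\tau_B$ is a class relative to $\{s\neq0\}$. Both sets are open. By (6), the cup product of the two classes lies in $H^*(A,A\setminus0)$. Define
$$\boxed{\ \Omega(\theta)=\int_A\operatorname{ev}^*\theta\cup s^*\tau_B\ \in H^{\deg\theta+2D}(S).\ }\tag{7}$$

**Proposition 5.** *The map $\Omega$ is independent of all choices and commutes with base change.*

*Proof.* A homotopy of $s$ through maps satisfying (6) does not change (7), as one sees by applying the formula over $S\times[0,1]$. Metrics and Witten covectors form convex sets, so their choice does not matter.

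Given two models $B_1,B_2$, the bundle $B=B_1\oplus B_2$ with the map $\rho_1+\rho_2$ is again a model. By symmetry it suffices to compare $B$ with $B_1$. The map $\ell(u,b_1,b_2)=b_2$ from $A$ to $B_2$ is onto, by (4) for $B_1$, and its kernel is $A_1$.

Let $\alpha=(\alpha_1,\alpha_2)$ be a Witten covector for $B$. Then $\alpha_1|_{A_1}$ is one for $B_1$. Use a direct sum metric and put
$$s_r=(b_1+\bar\alpha_1,\ b_2+r\bar\alpha_2),\qquad0\le r\le1 .$$
At a zero of $s_r$ we have $f(\operatorname{ev}u)=|\alpha_1|^2+r|\alpha_2|^2$. Outside $A^+$ this forces $\alpha_1=0$ and $b_1=b_2=0$, and then $u=0$ by Lemma 4 for $B_1$. So every $s_r$ satisfies (6). Finally,
$$s_0^*\tau_B=(b_1+\bar\alpha_1)^*\tau_{B_1}\cup\ell^*\tau_{B_2},$$
and Lemma 1 turns formula (7) for $B$ into formula (7) for $B_1$.

Models, Witten covectors and metrics all pull back, which proves the assertion on base change. ∎

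Let $V=\bigoplus V_{\gamma_i}$ and $n=\dim V$. The fibres of $(\mathcal V,\mathcal V^+)$ have cohomology only in degree $n$. By the Leray–Serre spectral sequence, a class in $H^n(\mathcal V,\mathcal V^+)$ is the same as a locally constant family of classes on the fibres. In particular, each $\theta\in H^n(V,V^+)^{G^k}$ defines such a class, again denoted $\theta$.

By Lemma 2, $H^n(V,V^+)^{G^k}$ is dual to $\mathcal H_\Gamma$. Let $(h_\nu)$ be a basis of $\mathcal H_\Gamma$ and $(\theta^\nu)$ the dual basis. Using the universal family, define
$$c_\Gamma=(-1)^D\sum_\nu\Omega(\theta^\nu)\otimes h_\nu,\qquad[\overline{\mathcal W}(\Gamma)]^{\rm vir}=c_\Gamma\cap[\overline{\mathcal W}(\Gamma)].\tag{8}$$

*Remark.* On the stack of rigidified curves, $\mathcal V$ is trivial and no invariance is needed. The same formula then gives a class with coefficients in $\bigotimes H_{\gamma_i}$. Its pairings with thimbles are linear in the thimbles, so they obey the Picard–Lefschetz rules without any wall-crossing argument.

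## 5. Proof of the axioms

### Axioms 1, 2 and 3

If $D\notin\mathbb Z$, the stack is empty because $D=-\chi(L)$. Otherwise $\Omega(\theta^\nu)$ has degree $2D+\sum N_{\gamma_i}$, which gives Axiom 1. The construction does not use the order of the markings, which gives Axiom 2. Axiom 3 is base change.

### Axioms 4 and 8

In both cases, pull the two smaller universal families back to $\overline{\mathcal W}(\Gamma)$. The spaces $\mathcal R,\mathcal P,\mathcal V$ are then direct sums of the spaces for these two families, and $f$ and the residue functionals are the corresponding sums. In Axiom 8 the map $\Delta$ also removes the stabilizers that act trivially on a summand of $L$. This does not change the sections of that summand.

We may therefore take direct sums of models, Witten covectors and metrics, so that $s=s_1\oplus s_2$. Thom classes are multiplicative and have even degree. Hence
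$$\Omega(\theta_1\times\theta_2)=\Omega(\theta_1)\cup\Omega(\theta_2).$$
Since $D$ is additive, both axioms follow.

### Axiom 5

Here $\mathcal V=0$ and $R\pi_*L(-\Sigma)=R\pi_*L$. By Lemma 3, the given complex $E^0\to E^1$ is the complex $A\to B$ of a model. Serre duality is the residue pairing, so the hypotheses on $\alpha$ say exactly that it is a Witten covector. Thus $\mathcal D=s$. It vanishes only on the zero section by (6), and $e(\mathcal D)=\Omega(1)$.

For (a), take $E^0=0$ and $E^1=R^1\pi_*L$, which has rank $D$. For (b), take $E^0=\pi_*L$, $E^1=R^1\pi_*L$ and $d=0$. Then $D=0$, and $\int_{E^0}\mathcal D^*\tau_{E^1}$ is the degree of $\mathcal D$.

### Axiom 6

Over $F$ we have the nodal family $\mathcal C$, pulled back by $pr_2$, and its partial normalization $\tilde{\mathcal C}$, pulled back by $q$. We mark objects belonging to $\tilde{\mathcal C}$ with a tilde. The two families have the same ordinary points, and hence the same $\mathcal P$. Also $\tilde{\mathcal V}=\mathcal V\oplus\mathcal V_+\oplus\mathcal V_-$.

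The node gives a gluing isomorphism $\phi:\mathcal V_-\to\mathcal V_+$. In frames, the gluing of $L$ is a diagonal matrix on which every invariant monomial $m$ takes the value $(-1)^{\operatorname{wt}m}=m(I)$, because residues on the two branches are opposite. Hence $\phi\in GI$, and $W\circ\phi=-W$. With $\ell=\operatorname{ev}_+-\phi\operatorname{ev}_-$, we have $\mathcal R=\ker(\ell|_{\tilde{\mathcal R}})$.

Choose a model $B$ and a Witten covector for $\tilde{\mathcal C}$. Since $\tilde{\mathcal R}^0\subset\mathcal R^0$, the bundle $B$ is also a model for $\mathcal C$. Its bundle $A$ is the kernel of $\ell:\tilde A\to\mathcal V_+$, and this map is onto because $\tilde A\to\tilde{\mathcal V}$ is onto. The Witten covector restricts to one on $A$, because $W\circ\phi=-W$.

The potential vanishes on the graph $\{x_+=\phi x_-\}$. So $\delta_\phi=(x_+-\phi x_-)^*\tau_{\mathcal V_+}$ defines a class on $\mathcal V_+\oplus\mathcal V_-$ relative to $(\mathcal V_+\oplus\mathcal V_-)^+$. Let $\theta\in\mathcal H_\Gamma^*$, and apply Lemma 1 to $\ell$ and $x=\operatorname{ev}^*\theta\cup\tilde s^*\tau_B$. The result is
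$$\tilde\Omega(\theta\times\delta_\phi)=\Omega(\theta)\quad\text{in }H^*(F).\tag{9}$$

It remains to average. For $h\in G$, multiplying the gluing of $L$ by $h$ defines an automorphism $r_h$ of $F$ with $q\circ r_h=q$. Pulling (9) back by $r_h$ gives $\tilde\Omega(\theta\times\delta_{h\phi})=r_h^*\Omega(\theta)$. In any frames, the average of the classes $\delta_{h\phi}$ is
$$\frac1{|G|}\sum_{h\in G}(x_+-hIx_-)^*\tau_{V_\gamma}.$$
This class is $G\times G$-invariant. By (2), its value on $a\otimes b\in H_\gamma^G\otimes H_\gamma^G$ is $(-1)^{N_\gamma}\langle a,b\rangle$. Also $D_\Gamma=D_{\Gamma_{\rm cut}}+N_\gamma$, since $\operatorname{rk}\tilde A=\operatorname{rk}A+N_\gamma$. The signs in (8) therefore cancel, and
$$q^*\langle c_{\Gamma_{\rm cut}}\rangle_\pm=\frac1{|G|}\sum_{h\in G}r_h^*\,pr_2^*\,c_\Gamma .$$
Cap with $[F]$ and apply $q_*$. The left side becomes $\deg q\cdot\langle[\overline{\mathcal W}(\Gamma_{\rm cut})]^{\rm vir}\rangle_\pm$. Each $r_h$ preserves $[F]$ and $q$, so the right side becomes $q_*pr_2^*[\overline{\mathcal W}(\Gamma)]^{\rm vir}$.

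### Axiom 7(b)

Consider a $W$-curve with coarse curve $(\mathbb P^1;0,\infty,1)$ and decorations $(\gamma,\gamma',J)$. By (3), $\deg|L_j|=-\Theta^\gamma_j-\Theta^{\gamma'}_j$. These numbers are all integers exactly when $\gamma'=\gamma^{-1}$, which we now assume.

Each $L_j$ exists and is determined by its degree and local characters. The choices of structure isomorphisms form a torsor under $(\mathbb C^*)^N/G$, and $\prod_j\operatorname{Aut}L_j=(\mathbb C^*)^N$ acts on them transitively with stabilizer $G$. So the moduli stack is $BG$.

The degree of $|L_j|$ is $0$ if $\gamma$ fixes the $j$th variable, and $-1$ otherwise. Hence $H^1(L)=0$ and $D=-n$, where $n=N_\gamma$. Moreover, evaluation identifies $H^0(L)$ with a graph
$$\{(x,y):x=\phi y\}\subset V=V_\gamma\oplus V_\gamma,\tag{10}$$
where $\phi$ is an invertible diagonal matrix.

We claim that $\phi\in GI$ on $V_\gamma$, in any frames. Let $u_j$ generate $H^0(L_j)$ for each fixed variable, and let $m$ be a $G$-invariant Laurent monomial in these variables. Then $m(u)$ is a meromorphic section of $\omega_{\log}^{\operatorname{wt}m}$ with no zero or pole away from $z=1$. It is therefore a constant multiple of $(dz/z)^{\operatorname{wt}m}$. Comparing its values at $0$ and $\infty$ gives $m(\phi)=(-1)^{\operatorname{wt}m}=m(I)$, which proves the claim. Choose frames with $\phi=I$.

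The class $c_\Gamma$ has cohomological degree $2D+2n=0$, so we may compute it over a point. Since $H^0(L(-\Sigma))=0$, Lemma 3 with $K^0=0$ gives a model with $\operatorname{ev}:A\cong V$ and $\dim B=n$. The linear map $b:A\to B$ has kernel (10). We may thus identify $B$ with $V_\gamma$ so that $b=x-Iy$.

Let $Z=V\setminus V^+$. By (6), $s^*\tau_B$ restricts to a class in $H^{2n}(Z,Z\setminus0)$. Let $\Lambda\in H_{2n}(V,V^+)$ be its dual under (1), that is, its cap product with the orientation class. All degrees involved are even, so
$$\Omega(\theta)=\theta(\Lambda),\qquad\Lambda\cdot\xi=(s^*\tau_B)(\xi)\quad\text{for }\xi\in H_{2n}(V,V^-).$$
Thus $c_\Gamma=\sum c^{\mu\nu}h_\mu\otimes h_\nu$ is the $G\times G$-average of $(-1)^n\Lambda$.

At a zero of $b+r\bar\alpha$, with $0\le r\le1$, we have $f=r|\alpha|^2$. So this homotopy has no zeros in $V^-$, and we may replace $s$ by $x-Iy$ when evaluating on $\xi$. Take the invariant class $\xi=I_*a\times I_*a'$, with $a,a'\in H_\gamma^G$. Using (2) and $I_*^2a'=a'$, we obtain
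$$\sum c^{\mu\nu}\langle h_\mu,a\rangle\langle h_\nu,a'\rangle=\Lambda\cdot\xi=(-1)^n(I_*a)\cdot a'=\langle a',a\rangle .$$
The pairing is perfect, so $\sum c^{\mu\nu}h_\mu\langle h_\nu,a'\rangle=a'$ for all $a'$. This says that $c^{\mu\nu}=\eta^{\mu\nu}$.

### Axiom 7(a)

Over $\overline{\mathcal W}(\Gamma)$, compare the universal family $\mathcal C$ with the family $\mathcal C'$ pulled back by $\vartheta$. By the definition of $\vartheta$, the coarse curve of $\mathcal C'$ is obtained by forgetting the marking $p$ and contracting any component that becomes unstable. The sheaf $|L'|$ is the direct image of $|L|$.

A contracted component is a three-pointed sphere of the kind just studied. By (10), a section on it is freely and uniquely determined by its value at either special point other than $p$. If it carries another marking, the resulting isomorphism $\mathcal V_i\cong\mathcal V_i'$ is in frames a composite of two elements of $GI$, and so lies in $G$. Since $J$ is narrow and $\iota_J=0$, the two families have the same $\mathcal V$, the same classes $\theta$, and the same $D$.

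Let $U$ be the set of ordinary points of $\mathcal C'$ other than the image of $p$. The two families coincide over $U$. For $Y\subset U$, they have the same sections of $L(Y)$, with the same principal parts and evaluations. If $Y$ is large for $\mathcal C'$, it is large for $\mathcal C$, because $L(Y-\Sigma)$ has the same $H^0$ and the same Euler characteristic on both.

By Lemma 3, $\mathcal C'$ has a model with poles in $U$. It is then also a model for $\mathcal C$, with the same $A$ and the same Witten covectors. So formula (7) is identical for the two families.

### Axiom 9

Write the path as $W_r=\sum_ma_m(r)\,m$, where $0\le r\le1$ and $m$ runs over the $G$-invariant monomials of weight one. The moduli stack and the models do not depend on $r$.

The existence part of Lemma 4 does not use nondegeneracy, so each monomial $m$ has a covector $\alpha_m$ satisfying the two defining conditions. These conditions are linear in the pair $(W,\alpha)$. Hence $\sum_ma_m(r)\alpha_m$ is a continuous family of Witten covectors, and (7) is defined over $S\times[0,1]$.

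The pairs $(V,V_r^+)$ form a locally trivial family. Indeed, $d\operatorname{Re}f_r\ne0$ away from the origin, and the scaling vector field is tangent to $\{\operatorname{Re}f_r=0\}$. So $0$ is a regular value of $\operatorname{Re}f_r$ on the unit sphere. Ehresmann's theorem trivializes the family on the sphere, and scaling extends the trivialization to $V$.

A parallel family of invariant classes $\theta_r$ therefore comes from a single class $\theta$ over $S\times[0,1]$. The classes $\Omega(\theta_r)$ are the restrictions of $\Omega(\theta)$ to the slices $S\times\{r\}$, so they are all equal.

### Axiom 10

An element $h\in G_{\max}$ acts on each $L_j$ by a scalar and preserves $W$. It acts on $\mathcal R$, $\mathcal P$ and $\mathcal V$, commuting with $\operatorname{pp}$ and $\operatorname{ev}$. If $(B,\rho)$ is a model, so is $(B,h\rho)$. The map $(u,b)\mapsto(hu,b)$ identifies their bundles $A$ and their Witten covectors. Proposition 5 now gives $\Omega(h^*\theta)=\Omega(\theta)$.

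Finally, rescaling the $L_j$ takes every $W$-curve to an isomorphic one, so $h$ acts trivially on $H_*(\overline{\mathcal W}(\Gamma))$. This proves Axiom 10 and completes the proof of the theorem. ∎
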